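# Exact statistics of the thermal packet in Lévy random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle diffusing in a one-dimensional Brownian potential is localized: its thermal packet keeps a finite width at infinite time. Monthus and Le Doussal computed the averaged localization parameters $Y_k$ and the two-particle correlation function of this packet. We solve the problem for potentials with general stationary independent increments (Lévy potentials) and for any number of particles. At equilibrium we obtain $Y_k$ in closed form at every sample length, and the joint law of the distances between $n$ particles for every $n$. These laws determine the random packet up to translation. For centered potentials with exponential moments, we prove that the dynamics on the infinite line has the same limit as equilibrium, including the convergence of every $Y_k$. In the Brownian case we identify the packet with the squared modulus of a planar Brownian bridge, which gives the full sample-to-sample distribution of $Y_2$.

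## I. INTRODUCTION

Consider a particle in a quenched potential $U$ at inverse temperature $\beta$, with Langevin equation

$$\dot x=-U'(x)+\eta(t). \tag{1}$$

We put $W=\beta U$ and $\xi=-W$, and choose the time unit so that the generator is $e^{W}\partial_x e^{-W}\partial_x$. This also defines the diffusion when $U$ has jumps. The thermal packet $P_t(x)$ is the density at time $t$, in a fixed sample, of a particle started at $0$. We write $\mathbb E$ for the disorder average.

In the Sinai model [1,2], $U$ is Brownian with $\mathbb E\,U(x)^2=2\sigma|x|$, and the particle travels a distance of order $(\ln t)^2$. Golosov [3] showed that the packet nevertheless does not spread. The shape of a density $\rho$ is measured by

$$\mathcal Y_k[\rho]=\int\rho^k dx,\qquad \mathcal C_n[\rho]=\int\prod_{j=1}^n\rho(x_j)dx_j\;e^{-\sum_{i=1}^{n-1}p_il_i}, \tag{2}$$

where $l_1,\dots,l_{n-1}$ are the gaps between consecutive points and $p_i\ge0$. Their averages for $\rho=P_t$ are denoted $Y_k(t)$ and $\hat C_n(t)$. Their averages for the Boltzmann distribution of a finite sample,

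$$\rho_L(x)=e^{\xi(x)}/I_L,\qquad I_L=\int_0^Le^{\xi(x)}dx,\qquad 0\le x\le L, \tag{3}$$

are denoted $Y_k^{eq}(L)$ and $\hat C_n^{eq}(L)$. The function $\hat C_2$ is the Laplace transform of the correlation function $C(l)$.

For the Brownian potential, Monthus and Le Doussal [4] found $Y_k(\infty)=(\sigma\beta^2)^{k-1}\Gamma^3(k)/\Gamma(2k)$ and computed $\hat C_2(\infty)$. They used a renormalization argument to reach infinite time, and showed that the results agree with the limit $L\to\infty$ of equilibrium. Brownian equilibrium correlations had been studied through Liouville quantum mechanics [5]. Dunlap, Gu and Li [6] later derived the two-particle density of the Brownian valley rigorously. All these calculations use the solvability of the Brownian case. For Lévy potentials, Tanaka [7] and Diel and Voisin [8] describe the limiting valley by processes conditioned to stay positive. To our knowledge, the observables (2) have not been evaluated in that setting.

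In this paper $\xi$ is a two-sided Lévy process, not identically zero, with generator

$$\mathcal Lg(y)=\gamma g'(y)+Dg''(y)+\int\big[g(y+z)-g(y)-zg'(y)1_{|z|\le1}\big]\Pi(dz) \tag{4}$$

and exponent $\psi(s)=\ln\mathbb E\,e^{s\xi(1)}$. The Sinai model has $\psi(s)=Ds^2$ with $D=\sigma\beta^2$. For the dynamics we assume

**(H)** $\ \mathbb E\,\xi(1)=0$, and $\psi(s)<\infty$ for all real $s$.

We prove four results.

**(i)** For every Lévy potential and every $L>0$, with $\phi(z)=\frac z2\coth\frac z2$,

$$Y_2^{eq}(L)=\frac D6+\int[\phi(z)-1]\,\Pi(dz)+\frac{\mathbb E\,\phi(\xi(L))}{L}. \tag{5}$$

Both sides are finite exactly when $\mathbb E|U(1)|<\infty$.

**(ii)** Under (H), for every integer $k\ge2$,

$$\lim_{t\to\infty}Y_k(t)=\lim_{L\to\infty}Y_k^{eq}(L)=\frac1{\Gamma(k)}\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\prod_{j=1}^{k-1}\psi(s-j). \tag{6}$$

The exact value at finite $L$ is given in Eq. (19).

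**(iii)** Under (H), for every $n\ge2$, both $\hat C_n(t)$ and $\hat C_n^{eq}(L)$ converge to

$$\hat C_n=n\int\prod_{j=1}^n\frac{ds_j}{2\pi i}\;\prod_{i=0}^n\frac{\pi}{\sin\pi(s_i-s_{i+1})}\;\prod_{i=1}^{n-1}e^{G_{p_i}(s_{i+1})-G_{p_i}(s_i)}. \tag{7}$$

Here $s_0=1$, $s_{n+1}=0$, the contours are vertical lines with $1>\mathrm{Re}\,s_1>\dots>\mathrm{Re}\,s_n>0$, and

$$G_p(s)=\int_0^\infty\frac{dl}{l}\,(1-e^{-pl})\;\mathbb E\,\frac{e^{s\xi(l)}-e^{\xi(l)/2}}{e^{\xi(l)}-1}. \tag{8}$$

The fraction is extended by continuity at $\xi(l)=0$. Without any moment assumption, (7) is the equilibrium limit for an exponentially distributed sample length whose mean tends to infinity.

**(iv)** In the Sinai model, the random variable $\mathcal Y_2[P_t]$, whose mean tends to $D/6$, has the limit law

$$\lim_{t\to\infty}\mathrm{Prob}\big(\mathcal Y_2[P_t]\le y\big)=\sum_{j\in\mathbb Z}(-1)^je^{-\pi^2j^2y/D},\qquad y>0. \tag{9}$$

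Equation (33) gives the joint limit law of all the $\mathcal Y_k$.

Section II contains two elementary identities that replace the Brownian path integrals. Sections III and IV use them to compute the localization parameters and the correlation functions at equilibrium. Section V treats the dynamics, and Section VI returns to the Brownian case. The appendices prove three estimates needed in Section V. Constants $C,c>0$ may change from line to line.

## II. TWO IDENTITIES FOR THE BOLTZMANN DISTRIBUTION

### A. The cumulative weight as a coordinate

In every sample, the variable $u=I_x/I_L$ runs over $[0,1]$ and satisfies $du=\rho_L(x)dx$. Therefore, for $\mathrm{Re}\,a,\mathrm{Re}\,b>0$,

$$\int_0^Ldx\,e^{\xi(x)}I_x^{a-1}(I_L-I_x)^{b-1}=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}I_L^{a+b-1}, \tag{10}$$

and, for real $y$,

$$\int_0^L\frac{e^{\xi(x)}dx}{I_x+e^y(I_L-I_x)}=\int_0^1\frac{du}{u+e^y(1-u)}=\frac{y}{e^y-1}\equiv f(y). \tag{11}$$

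### B. Cyclic shifts

Cut the sample at $x$ and exchange the two pieces. This preserves the law of the path and the value of $\xi(L)$. It turns $I_L$ into $e^{-\xi(x)}[(I_L-I_x)+e^{\xi(L)}I_x]$. As in (11), the inverse of this quantity has integral $f(\xi(L))$ over $x$. Hence

$$\mathbb E\big[\,1/I_L\;\big|\;\xi(L)\big]=f(\xi(L))/L. \tag{12}$$

This identity is due to Chaumont, Hobson and Yor [9].

## III. LOCALIZATION PARAMETERS

### A. Recursion in $k$

Assume for now that $\psi$ is finite on $\mathbb R$, with any mean. Let $\xi'$ be an independent copy of $\xi$, and put

$$A_x=e^{-\xi(x)}I_x,\qquad B_l=e^{\xi'(l)}\int_0^le^{-\xi'(x)}dx .$$

By time reversal, $B_l$ has the law of $I_l$. The two sides of a point $x$ are independent, so $1/\rho_L(x)$ has the law of $A_x+B_{L-x}$. Define

$$J_k(y,L)=\int_0^Ldx\;\mathbb E\,(A_x+e^yB_{L-x})^{-k},\qquad a_k(L)=\mathbb E\,A_L^{-k}. \tag{13}$$

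Then $Y_k^{eq}(L)=J_k(0,L)$. Equations (11) and (12) give the initial values

$$J_1(y,L)=f(y),\qquad a_1(L)=\mathbb E f(-\xi(L))/L .$$

Jensen's inequality gives $I_l^{-k}\le l^{-k-1}\int_0^le^{-k\xi}$. Thus all negative moments of $B_l$, and likewise of $A_l$, are bounded on compact subsets of $l>0$.

The process $B$ is Markov, with generator $g\mapsto g'(B)+\mathcal L_z\,g(e^zB)|_{z=0}$ [10]. Dynkin's formula gives

$$\partial_l\,\mathbb E(A_x+e^yB_l)^{-k}=\mathcal L_y\,\mathbb E(A_x+e^yB_l)^{-k}-ke^y\,\mathbb E(A_x+e^yB_l)^{-k-1}. \tag{14}$$

We integrate this over the strip $x,l>0$, $L_1<x+l<L_2$, where $L_1>0$. On the strip, $\max(x,l)>L_1/2$. Moreover, each $y$-derivative of $(A+e^yB)^{-k}$ is bounded by $Ce^{k|y|}(A+B)^{-k}$. All the integrals therefore converge absolutely. The edge $l=0$ contributes $a_k$, and we obtain

$$k\,e^yJ_{k+1}=(\mathcal L_y-\partial_L)J_k+a_k(L). \tag{15}$$

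Next, $A_L^{-k}=e^{k\xi(L)}I_L^{-k}$, where $e^{k\xi(L)-L\psi(k)}$ is a martingale and $I_L$ has finite variation. This gives

$$k\,a_{k+1}=[\psi(k)-\partial_L]\,a_k. \tag{16}$$

The integrated forms of (15) and (16) show that all these functions are continuous in $L$, so both relations hold at every $L>0$.

### B. Final result for $Y_k^{eq}(L)$

Since $\mathcal Le^{sy}=\psi(s)e^{sy}$, induction on $k$ gives

$$\Gamma(k)J_k=(e^{-y}\mathcal L)^{k-1}f(y)+\sum_{r=0}^{k-2}e^{-(r+1)y}\,b_{r,k-2-r}(L), \tag{17}$$

where

$$b_{r,r'}(L)=\prod_{j=1}^r[\psi(-j)-\partial_L]\;\prod_{j=1}^{r'}[\psi(j)-\partial_L]\;\frac{\mathbb E f(-\xi(L))}{L}.$$

The Fourier transform of $1/\cosh^2$ yields

$$f(y)=\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,e^{(s-1)y}. \tag{18}$$

The exponent $\psi$ grows at most quadratically on vertical lines, so we may apply $e^{-y}\mathcal L$ under the integral. Setting $y=0$,

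$$\Gamma(k)\,Y_k^{eq}(L)=\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\prod_{j=1}^{k-1}\psi(s-j)+\sum_{r=0}^{k-2}b_{r,k-2-r}(L). \tag{19}$$

Under (H), the bound $0\le f(y)\le1+|y|$ gives $\mathbb Ef(-\xi(L))=O(\sqrt L)$. The $L$-derivatives of this expectation are bounded, because all derivatives of $f$ are bounded. The last sum in (19) is therefore $O(L^{-1/2})$. This proves the equilibrium part of (6), and shows that $\sup_{L\ge1}Y_k^{eq}(L)<\infty$.

For $\psi(s)=Ds^2$, Barnes' first lemma evaluates the integral:

$$D^{k-1}\int\frac{ds}{2\pi i}\,\Gamma^2(s)\Gamma^2(k-s)=D^{k-1}\frac{\Gamma^4(k)}{\Gamma(2k)}.$$

We thus recover the value of [4].

### C. The parameter $Y_2$ for an arbitrary potential

For $k=2$, Eq. (17) reads $Y_2^{eq}(L)=\mathcal Lf(0)+\mathbb Ef(-\xi(L))/L$. Insert $f(y)=\phi(y)-y/2$. The linear terms cancel, and $\phi(0)=1$, $\phi'(0)=0$, $\phi''(0)=1/6$. This gives (5).

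To remove the moment assumption, let $E_N$ be the event that $\xi$ has no jump of modulus larger than $N\ge1$ in $[0,L]$. Given $E_N$, the path is a Lévy process with bounded jumps. Hence

$$\mathbb E[\mathcal Y_2;E_N]=\mathrm{Prob}(E_N)\Big[\frac D6+\int_{|z|\le N}(\phi-1)\,d\Pi\Big]+\frac1L\,\mathbb E[\phi(\xi(L));E_N].$$

Monotone convergence as $N\to\infty$ proves (5) in general. The finiteness criterion follows from $\phi(z)\sim|z|/2$.

For a centered potential, the last term of (5) vanishes as $L\to\infty$. We note three consequences for the limit $Y_2^{eq}$.

- Since $\phi(z)-1<z^2/12$ for $z\ne0$, the Brownian potential is the unique maximizer of $Y_2^{eq}$ at fixed variance.
- If $U$ makes steps $\pm h$ with equal probabilities at total rate $\lambda$, then $Y_2^{eq}=\lambda\big(\frac{\beta h}2\coth\frac{\beta h}2-1\big)$. At low temperature this grows as $\beta$, whereas the Brownian value grows as $\beta^2$.
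- For a symmetric stable potential with $\psi(i\theta)=-\kappa|\theta|^\alpha$ and $1<\alpha\le2$, the representation $\phi(z)-1=\pi\int_0^\infty(1-\cos\theta z)\,d\theta/\sinh^2\pi\theta$ gives

$$Y_2^{eq}=\frac{2\kappa\,\Gamma(1+\alpha)\,\zeta(\alpha)}{(2\pi)^\alpha}. \tag{20}$$

## IV. CORRELATION FUNCTIONS

No moment assumption is made in this section.

### A. Mellin transform of one segment

For $\lambda>0$ and $0\le\mathrm{Re}\,s'<\mathrm{Re}\,s\le1$, put

$$K_\lambda(s',s)=\frac1{\Gamma(s-s')}\int_0^\infty dl\,e^{-\lambda l}\;\mathbb E\big[e^{s'\xi(l)}I_l^{\,s-s'-1}\big]. \tag{21}$$

Multiply (10), with $a=s-s'$ and $b=s'-s''$, by $e^{s''\xi(L)-\lambda L}$. Then average and integrate over $L$. By independence of the two sides of $x$,

$$K_\lambda(s'',s')\,K_\lambda(s',s)=K_\lambda(s'',s),\qquad K_\lambda(0,1)=1/\lambda. \tag{22}$$

For real arguments all integrands are positive, so (22) holds in $(0,\infty]$ and forces every factor to be finite. It then holds for complex arguments by Fubini's theorem.

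The function $v_\lambda(s)=K_\lambda(0,s)$ is analytic in $0<\mathrm{Re}\,s<1$. It has no zeros there, since $v_\lambda(s)K_\lambda(s,1)=1/\lambda$. Thus $K_\lambda(s',s)=v_\lambda(s)/v_\lambda(s')$ in this strip.

Patie and Savov [11] express $v_\lambda$ through the Wiener–Hopf factors of $\xi$. Its dependence on $\lambda$ is related to potential measures in [12], and convolution identities akin to (22) appear in [13]. We need only the ratio of two such functions, which follows directly from (12).

Fix $q>0$, $p\ge0$ and a real $s\in(0,1)$. Divide $K_{q+p}(s,s+\epsilon)-K_q(s,s+\epsilon)$ by $\epsilon$ and let $\epsilon\downarrow0$. Dominated convergence applies, because $I^{\epsilon-1}\le I^{-1}+I^{-s}$ for $\epsilon\le 1-s$ and $e^{sz}f(z)$ is bounded. Using (12), we find

$$\partial_s\ln\frac{v_{q+p}(s)}{v_q(s)}=-\int_0^\infty\frac{dl}l\,e^{-ql}(1-e^{-pl})\;\mathbb E\big[e^{s\xi(l)}f(\xi(l))\big]. \tag{23}$$

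Let $G_{p,q}$ denote the integral (8) with an extra factor $e^{-ql}$. Integration in $s$ and analytic continuation give

$$K_{q+p}(s',s)=K_q(s',s)\,e^{G_{p,q}(s')-G_{p,q}(s)}. \tag{24}$$

### B. Final result for the $n$-particle law

Ordered points $x_1<\dots<x_n$ cut $[0,L]$ into $n+1$ segments. Segment $i$, for $0\le i\le n$, starts at $x_i$, where $x_0=0$. It has increment $\Delta_i$ and Boltzmann weight $Z_i=e^{\xi(x_i)}I^{(i)}$. The pairs $(\Delta_i,I^{(i)})$ are independent.

With the contours of (7) and $\delta_i=s_i-s_{i+1}$, the Mellin–Barnes formula reads

$$\frac{\Gamma(n)}{(Z_0+\dots+Z_n)^n}=\int\prod_{j=1}^n\frac{ds_j}{2\pi i}\prod_{i=0}^n\Gamma(1-\delta_i)\,Z_i^{\delta_i-1}. \tag{25}$$

Since $\sum_{j>i}\delta_j=s_{i+1}$, we have

$$\prod_{j=1}^ne^{\xi(x_j)}\prod_{i=0}^nZ_i^{\delta_i-1}=\prod_{i=0}^ne^{s_{i+1}\Delta_i}\,(I^{(i)})^{\delta_i-1}.$$

Give $L$ the density $qe^{-qL}$ and integrate over the lengths of the segments. Segment $i$ produces $\Gamma(\delta_i)K_{q+p_i}(s_{i+1},s_i)$, with $p_0=p_n=0$. The exchange of integrals is allowed because $K$ is finite at real arguments and the Gamma functions in (25) decay exponentially.

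Now apply (24). By (22), the factors $K_q$ multiply to $1/q$, so the unknown function $v_q$ disappears. Including the $n!$ orderings,

$$\int_0^\infty dL\,qe^{-qL}\,\hat C_n^{eq}(L)=n\int\prod_{j=1}^n\frac{ds_j}{2\pi i}\prod_{i=0}^n\frac\pi{\sin\pi\delta_i}\prod_{i=1}^{n-1}e^{G_{p_i,q}(s_{i+1})-G_{p_i,q}(s_i)}. \tag{26}$$

### C. Thermodynamic limit

On a vertical line in the strip $0<\mathrm{Re}\,s<1$,

$$\Big|\frac{e^{sz}-e^{z/2}}{e^z-1}\Big|\le C(1+|\mathrm{Im}\,s|)\,e^{-c|z|}.$$

Also $\mathbb E\,e^{-c|\xi(l)|}=O(l^{-1/2})$. This is clear for a pure drift, and otherwise follows from the Kolmogorov–Rogozin bound $\sup_z\mathrm{Prob}(z\le\xi(l)\le z+1)=O(l^{-1/2})$. Hence (8) converges, and $G_{p,q}\to G_p$ as $q\to0$.

For each fixed $z$, including $z=0$, the real part of the fraction is bounded in $\mathrm{Im}\,s$. Dominated convergence then gives $\mathrm{Re}\,G_{p,q}(s)=o(|\mathrm{Im}\,s|)$, uniformly in $q$. The sine factors in (26) are $O(e^{-2\pi\max_j|\mathrm{Im}\,s_j|})$. We may therefore let $q\to0$ under the integral, and we obtain (7).

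The functions $\hat C_n$, $n\ge2$, determine the law of a random density up to translation. Indeed, for an infinite sample $X_1,X_2,\dots$ drawn from it, the gap laws and exchangeability give the law of $(X_j-X_1)_{j\ge1}$. The empirical measure of this sequence converges to the density recentered at $X_1$.

### D. The Brownian case

For $\psi(s)=Ds^2$, put $r=\sqrt{p/D}$. Then $\int_0^\infty l^{-1}e^{-pl}\,\mathrm{Prob}(\xi(l)\in dz)\,dl=e^{-r|z|}dz/|z|$. Gauss' integral for the digamma function turns (8) into

$$e^{G_p(s)}=\frac{\Gamma(s+r)\,\Gamma(1-s)}{\Gamma(1-s+r)\,\Gamma(s)}. \tag{27}$$

As a check, $G_p(s)=-\pi r\cot\pi s+O(r^2)$. At this order the double integral for $n=2$ factorizes and gives $\hat C_2=1-2\sqrt{p/D}+\cdots$, which is the expansion found in [4].

## V. COMPARISON OF THE DYNAMICS WITH EQUILIBRIUM

We now assume (H). Densities are compared up to translation, with the distance

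$$d(\rho,\rho')=\inf_a\int|\rho(x+a)-\rho'(x)|\,dx .$$

The proof of convergence in law follows the valley scheme of [2,3,7]. The averages $Y_k(t)$ need an additional bound, because $\mathcal Y_k$ is unbounded.

### A. The infinitely deep valley

Let $w_N(x)=W(Nx)/\sqrt N$. By Donsker's theorem, $w_N$ converges in law to a two-sided Brownian motion $w$. For fixed $a<c$, let $\rho_V$ be the Boltzmann distribution on $V=[\lfloor aN\rfloor,\lfloor cN\rfloor]$.

Appendix A constructs a random density $\rho_\infty$, whose law does not depend on $a,c$, such that

$$(\rho_V,w_N)\to(\rho_\infty,w)\ \text{ in law, with $\rho_\infty$ and $w$ independent.} \tag{28}$$

It also shows that $\rho_L\to\rho_\infty$ in law.

### B. Local equilibrium and exit times

Put $h_t=e^WP_t$ and $M_r=\sup_{|x|\le r+1}|W(x)|$. Appendix B proves that, in every sample, for $t\ge2$ and $|x|,|y|\le r$,

$$|h_t(x)-h_t(y)|\le C\,\frac{(1+|x-y|)(\ln t+M_r)}{t}\,\exp\Big(\sup_{[x,y]}W\Big). \tag{29}$$

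We also need a bound on crossing times. For $x<y$,

$$\mathrm{Prob}_x(\text{reach $y$ by time $t$})\le\frac t{Q(x,y)},\qquad Q(x,y)=\iint_{x<v<u<y}e^{W(u)-W(v)}\,du\,dv. \tag{30}$$

To prove it, apply Dynkin's formula to the nonnegative function $z\mapsto Q(x,\max(x,z))$, whose image under the generator is $1_{z>x}\le1$. The mirror image of (30) holds for motion to the left.

### C. Convergence of the packet

Set $\Lambda=\ln t$ and $N=\Lambda^2$. Consider triples $a<b<c$ with $a<0<c$ and $b\neq0$. Call such a triple *good* for a continuous path $w$ if

$$\begin{aligned}
&\min(w(a),w(c))>w(b)+1,\\
&w(y)-w(x)<1\quad\text{for $x\in[a,c]$ and $y$ between $x$ and $b$},\\
&w(e)>\max\{w(x):x\text{ between $0$ and $b$}\},
\end{aligned} \tag{31}$$

where $e\in\{a,c\}$ is the endpoint separated from $b$ by the origin.

For almost every Brownian path, the standard valley of depth one containing the origin satisfies (31) [2,14]. The conditions are open in $(a,b,c,w)$, so some rational triple is good as well.

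Suppose that $w_N\to w$ locally uniformly and that $(a,b,c)$ is good for $w$. For some $\delta>0$ and all large $t$, we have the following three bounds.

1. By (30) and the first condition, a particle started at $bN$ leaves $V$ before time $t$ with probability at most $t^{-\delta}$.
2. A particle started at $0$ leaves $V$ before reaching $bN$ with probability $\big|\int_0^{bN}e^W\big|\big/\big|\int_{\lfloor eN\rfloor}^{bN}e^W\big|$. By the third condition, this is at most $t^{-\delta}$.
3. By (29) and the second condition, $|P_t(x)-h_t(bN)e^{-W(x)}|\le C\Lambda^3t^{-\delta}$ on $V$.

The first two bounds give $\int_VP_t\to1$. Since $|V|=O(\Lambda^2)$, the third then gives $\int|P_t-\rho_V|\to0$.

Given $\epsilon>0$, choose finitely many continuous functions $\chi_i\ge0$ of the path, with $\sum\chi_i\le1$ and $\mathbb E\sum\chi_i(w)>1-\epsilon$. Choose them so that $\chi_i(w)>0$ only if the $i$-th rational triple is good for $w$. Let $V_i$ be the corresponding interval and let $\Phi$ be bounded and $d$-Lipschitz. Skorokhod's representation, the preceding paragraph and (28) give

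$$\mathbb E\,\Phi(P_t)\chi_i(w_N)=\mathbb E\,\Phi(\rho_{V_i})\chi_i(w_N)+o(1)\ \longrightarrow\ \mathbb E\,\Phi(\rho_\infty)\;\mathbb E\,\chi_i(w).$$

Summing over $i$ and letting $\epsilon\to0$ proves that $P_t\to\rho_\infty$ in law.

Each $\mathcal C_n$ is bounded and $d$-Lipschitz, so $\hat C_n(t)$ and $\hat C_n^{eq}(L)$ both tend to $\mathbb E\,\mathcal C_n[\rho_\infty]$. The left side of (26) has the same limit as $q\to0$. This proves (iii).

### D. Convergence of the localization parameters

Appendix C proves that

$$\limsup_{t\to\infty}Y_k(t)<\infty\quad\text{for every }k. \tag{32}$$

Realize the convergence $P_t\to\rho_\infty$ almost surely, and translate so that $\mathbb E\int|P_t-\rho_\infty|\to0$. By (32) and Fatou's lemma, $\mathbb E\int|P_t-\rho_\infty|^{k+1}$ stays bounded. Hölder's inequality then gives $\mathbb E\int|P_t-\rho_\infty|^k\to0$.

Hence the variables $\mathcal Y_k[P_t]$ converge jointly in law, and $Y_k(t)\to\mathbb E\,\mathcal Y_k[\rho_\infty]$. The same argument applies to $\rho_L$, by the bound obtained after (19). This completes the proof of (ii).

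### E. Conclusion

Under (H), the infinite-time packet and the infinite-volume Boltzmann distribution have the same law up to translation. That law is characterized by (7), and its localization parameters are given by (6).

Without (H), our formulas, including (20), are equilibrium statements only. The law of the position and energy relative to the minimum, computed in [4] for the Brownian potential, is not put in closed form here.

## VI. DISTRIBUTION OF THE LOCALIZATION PARAMETERS IN THE SINAI MODEL

Let $\psi(s)=Ds^2$. Given the position of the minimum of $W$ on $[0,L]$, its two sides are independent Brownian meanders. A standard meander of length $\ell$ has density $\sqrt{\pi\ell/2}/R(\ell)$ with respect to a three-dimensional Bessel process $R$ [15]. This density has a law independent of $\ell$, and it is asymptotically independent of any initial part of $R$.

Consequently $\rho_\infty$ is Golosov's valley. It is proportional to $e^{-W}$ with $W(\pm x)=2R_\pm(Dx/2)$ for $x\ge0$, where $R_+$ and $R_-$ are independent three-dimensional Bessel processes.

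We now use two known facts.

**(a)** In the clock $\int_x^\infty e^{-2R}$, the process $e^{-R(x)}$ is a two-dimensional Bessel process run from $0$ until it first hits $1$. This combines Lamperti's relation with Williams' time reversal [16]. The corresponding identity for $\int_0^\infty e^{-2R}$ was used for this model in [17].

**(b)** Join back to back two independent $\delta$-dimensional Bessel processes, each run from $0$ until it first hits $1$. Bring the total duration to one by Brownian scaling. The resulting law, weighted by a constant times $(\text{maximum})^{2-\delta}$, is that of the $\delta$-dimensional Bessel bridge from $0$ to $0$. This is the agreement formula of Pitman and Yor [18]. For $\delta=2$ there is no weight.

By (a), $e^{-W/2}$ in the clock $\tau(x)=\frac D2\int_{-\infty}^xe^{-W}$ is the joined path of (b), with $\delta=2$. Furthermore,

$$\rho_\infty=\frac D2\,\frac{e^{-W}}{\tau(\infty)},\qquad u(x)\equiv\int_{-\infty}^x\rho_\infty=\frac{\tau(x)}{\tau(\infty)}.$$

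Thus, with $\mathbf b$ a standard planar Brownian bridge, we have the equalities in law

$$\rho_\infty(x(u))=\frac D2|\mathbf b(u)|^2,\qquad \mathcal Y_k[\rho_\infty]=\Big(\frac D2\Big)^{k-1}\int_0^1|\mathbf b(u)|^{2k-2}du. \tag{33}$$

They hold jointly in $u$ and $k$. The position is recovered from $dx=du/\rho_\infty$.

The variable $\frac D2|\mathbf b(u)|^2$ is exponential with mean $Du(1-u)$. Averaging (33) gives $D^{k-1}\Gamma^3(k)/\Gamma(2k)$, an independent check of (6).

The Fourier sine expansion of $\mathbf b$ gives $\mathcal Y_2=D\sum_{j\ge1}\mathcal E_j/(\pi j)^2$, with independent unit exponential variables $\mathcal E_j$. Therefore

$$\mathbb E\,e^{-\lambda\mathcal Y_2}=\frac{\sqrt{\lambda D}}{\sinh\sqrt{\lambda D}}. \tag{34}$$

Inverting this transform and using Section V D proves (9). The variance of $\mathcal Y_2$ is $D^2/90$, so its relative variance is $2/5$ at every temperature.

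## APPENDIX A: CONSTRUCTION OF THE INFINITELY DEEP VALLEY

We use the ladder construction of Golosov and Tanaka [3,19]. Let $m$ be the first integer of $V$ at which $W$ attains its minimum over the integers of $V$.

Starting from the left end of $V$, cut the path at each integer where $W$ is strictly below its previous integer values. Starting from the right end and moving left, cut at each integer where $W$ is less than or equal to its previous integer values. Both procedures end at $m$.

The path on $V$ is thereby coded by two lists of blocks. Their law is a product of the left and right block laws, restricted to lists of total length $|V|$. It is therefore invariant under permutations within each list. Both numbers of blocks tend to infinity in probability.

**The limit.** Place infinitely many independent left and right blocks on the two sides of the origin, with their lowest integer points facing it. Call the resulting potential $W_\infty$, with $W_\infty(0)=0$.

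On either side, block $i$ contributes $e^{-\Sigma_{i-1}}\zeta_i$ to $\int e^{-W_\infty}$. Here $\Sigma_i$, the sum of the first $i$ ladder heights, grows linearly, and the $\zeta_i$ are independent and identically distributed.

Let $\ell$ be the length of a block and $\omega_j$ the oscillation of $W$ on its $j$-th unit cell. Then $\zeta\le\sum_{j\le\ell}e^{\omega_j}$. The ladder time of a centered walk with finite variance satisfies $\mathrm{Prob}(\ell>v)=O(v^{-1/2})$. By (H),

$$\mathrm{Prob}(\zeta>v^2)\le\mathrm{Prob}(\ell>v)+v\,\mathrm{Prob}(e^{\omega_1}>v)=O(v^{-1/2}).$$

Hence $\zeta_i\le e^{o(i)}$ almost surely, and $\int e^{-W_\infty}<\infty$. We define $\rho_\infty=e^{-W_\infty}/\int e^{-W_\infty}$.

**Tightness.** Reverse the order of each list. The weight outside the $r$ blocks nearest to $m$, measured relative to $e^{-W(m)}$, is then stochastically bounded on each side by $\sum_{i>r}e^{-\Sigma_{i-1}}\zeta_i$. This tends to zero with $r$, uniformly in $V$.

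**Independence.** Fix $r$. When both lists have at least $r$ blocks, move the $r$ blocks nearest to $m$ in each list to the outer end of that list. This preserves the law, and they become the first $r$ ladder blocks seen from each end of $V$.

With probability arbitrarily close to one, these blocks depend only on a bounded number of cells at the two ends. They are therefore asymptotically independent of each other and of the rescaled rearranged path.

The rearrangement shifts pieces of the path by tight horizontal and vertical amounts. By the asymptotic continuity of $w_N$, it changes $w_N$ by $o(1)$ in probability. Letting $N\to\infty$ and then $r\to\infty$ proves (28).

For non-integer $L$, the extra piece $[\lfloor L\rfloor,L]$ has negligible weight, because $W(\lfloor L\rfloor)-W(m)\to\infty$ in probability. Thus $\rho_L\to\rho_\infty$ in law.

## APPENDIX B: PROOF OF THE LOCAL EQUILIBRIUM ESTIMATE

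Let $k_t(x,y)$ be the symmetric transition density with respect to $e^{-W}dy$, so that $h_t=k_t(0,\cdot)$. Take $-r\le x<y\le r$, and put

$$\mathcal R=(1+y-x)\exp\Big(\sup_{[x,y]}W\Big),\qquad g(z)=\int_t^z[h_u(x)-h_u(y)]\,du .$$

Then $\mathcal R\ge e^{-M_r}$, and we must bound $g'(t)$.

**Real times.** The function $F(v)=\int_x^y1_{v'<v}\,e^{W(v')}dv'$ takes values in $[0,\mathcal R]$. Its image under the generator is $e^W(\delta_x-\delta_y)$. The Itô–Tanaka formula gives $g(z)=\int F\,(P_z-P_t)$. Hence $|g(z)|\le\mathcal R$ for real $z>0$.

**Complex times.** By the spectral theorem, $k_z(0,x)$ is analytic in $\mathrm{Re}\,z>1$ and bounded there by $\sqrt{k_1(0,0)k_1(x,x)}$. Sobolev's inequality on a unit interval gives

$$\varphi(x)^2\le Ce^{M_r}\int(\varphi^2+\varphi'^2)e^{-W}.$$

Take $\varphi=k_1(x,\cdot)$. Since $(1+E)e^{-2E}\le e^{-E}$ for $E\ge0$, the last integral is at most $k_1(x,x)$. Therefore $k_1(x,x)\le Ce^{M_r}$, and the same holds at $0$ and $y$. On the disc $|z-t|<t/2$ we obtain

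$$|g|\le\mathcal R\,e^\Theta,\qquad\Theta=\ln(Ct)+2M_r\ge1 .$$

**Interpolation.** Apply the two-constants theorem in each half-disc. For $|z-t|\le t/4$, the harmonic measure of the semicircle is at most $C|\mathrm{Im}\,z|/t$, so

$$|g(z)|\le\mathcal R\,e^{C\Theta|\mathrm{Im}\,z|/t}.$$

Cauchy's formula on the circle $|z-t|=t/(4\Theta)$ gives $|g'(t)|\le C\mathcal R\Theta/t$. This is (29).

## APPENDIX C: UNIFORM BOUND ON THE LOCALIZATION PARAMETERS

Let $\Lambda=\ln t$ be large, and cut the line into boxes $\mathcal B_n=[n\Lambda^2,(n+1)\Lambda^2]$, $n\in\mathbb Z$.

**Mass of a box.** To reach $\mathcal B_n$, the particle must cross each intermediate box in a time at most $t$. By the strong Markov property and (30), the probability of this is at most a product of factors $\min(1,t/Q)$, one for each box.

These factors are independent under the disorder. By Donsker's theorem, $Q\ge t^2$ with probability bounded away from zero, so their means are bounded away from one. Hence

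$$\mathbb E\int_{\mathcal B_n}P_t\le Ce^{-c|n|}. \tag{C1}$$

**A pointwise bound.** For $1\le\ell\le\Lambda^2$, define

$$Z_x(\ell)=\int_{x-\ell}^{x+\ell}e^{W(x)-W(y)}dy,\qquad \Omega(\ell)=\sup_{x\in\mathcal B_n,\ |y-x|\le\ell}|W(y)-W(x)|.$$

Put $M=M_{(|n|+2)\Lambda^2}$. For $x\in\mathcal B_n$ and $|y-x|\le\ell$, Eq. (29) gives

$$e^{-W(x)}h_t(y)\ge P_t(x)-\varepsilon(\ell),\qquad \varepsilon(\ell)=C\Lambda^2(\Lambda+M)\,t^{-1}e^{\Omega(\ell)}.$$

Multiply by $e^{W(x)-W(y)}$, integrate over $y$, and use $\int P_t=1$. This yields

$$P_t(x)\le1/Z_x(\ell)+\varepsilon(\ell). \tag{C2}$$

For $x\in[0,\ell]$ we have $\rho_\ell(x)\ge1/Z_x(\ell)$. Stationarity and (19) therefore give, for every $j$,

$$\mathbb E\,Z_x(\ell)^{-j}\le Y_j^{eq}(\ell)/\ell\le C_j/\ell. \tag{C3}$$

**Choice of scale.** Consider the lengths $\ell_i=2^{-i}\Lambda^2\ge1$, $i\ge0$. Let $\nu$ be the first index with $\Omega(\ell_i)\le\Lambda/2$, or the last available index if there is none.

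Under (H), $\mathbb E\,W(\ell)^{2j}\le C_j\ell^j$ for $\ell\ge1$. Cover $\mathcal B_n$ by $O(2^i)$ intervals of length $\ell_{i-1}$ and apply Doob's inequality with $j=5$. This gives

$$\mathrm{Prob}(\nu=i)\le C\,2^{-4i}. \tag{C4}$$

By the choice of $\nu$, we have $e^{\Omega(\ell_\nu)}\le t^{1/2}+e^{\Omega(2)}$. Moreover, $\mathbb E\,e^{j\Omega(2)}\le C_j\Lambda^2$ and $\mathbb E\,M^j\le C_j[(1+|n|)\Lambda]^j$. The remaining factor $t^{-1/2}$ in $\varepsilon(\ell_\nu)$ absorbs all powers of $\Lambda$, so $\Lambda^2\,\mathbb E\,\varepsilon(\ell_\nu)^j\le C_j(1+|n|)^j$. Together with (C2) and (C3), this gives

$$\mathbb E\Big[1_{\nu=i}\int_{\mathcal B_n}P_t^{\,j}\Big]\le C_j\,2^i(1+|n|)^j. \tag{C5}$$

**Summation.** For $j=1$, the left side of (C5) is bounded both by (C1) and by (C4). It is thus at most their geometric mean, $C2^{-2i}e^{-c|n|}$.

Write $P_t^k=P_t^{1/2}P_t^{(2k-1)/2}$ and apply the Cauchy–Schwarz inequality, using (C5) with $j=2k-1$:

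$$\mathbb E\Big[1_{\nu=i}\int_{\mathcal B_n}P_t^k\Big]\le C_k\,2^{-i/2}(1+|n|)^k\,e^{-c|n|}.$$

The sum over $i\ge0$ and $n\in\mathbb Z$ is finite and independent of $t$. This proves (32).
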